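\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Hi}{\langle\mathsf{H}1\rangle}
\newcommand{\Hii}{\langle\mathsf{H}2\rangle}
\newenvironment{Assumption}[1]
{\begin{description}\item[$#1$]\quad}{\end{description}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\begin{document}

\noindent
{\LARGE\textbf{Topology and bound states of quantum layers in higher dimensions}}

\begin{quote}
{\small
We study the Dirichlet Laplacian in the layer of width $2a$ about a complete non-compact hypersurface $\Sigma$. In $\R^4$ we prove that, at every admissible width, the spectrum reaches below the threshold $\pi^2/(2a)^2$ unless $\Sigma$ is diffeomorphic to $\R^3$ or is a round cylinder $\Sph^2\times\R$. No parabolicity, symmetry or integrability of curvature is assumed. In $\R^5$ the same holds if $\Sigma$ has a non-zero intersection form and at most quartic volume growth; here the exceptions are cyclides of Dupin. Together with counterexamples, this shows that, cyclides apart, a handle $\Sph^j\times\Sph^l$ attached to a hyperplane forces a bound state if and only if $j,l\leq2$. The proofs rest on a reduction from layers of finite width to the effective Hamiltonian of thin layers, valid in any Riemannian manifold of dimension at most seven.
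}
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A quantum particle confined to a hard-wall neighbourhood of an unbounded curve can be trapped by bending alone \cite{ES,GJ,DE}. For neighbourhoods of hypersurfaces, called quantum layers, the relation between shape and binding is less direct. Let $\Sigma$ be a complete non-compact hypersurface of $\R^{n+1}$, let $\Omega$ be its tubular neighbourhood of radius $a$, and put $\kappa_1:=\pi/(2a)$. If $\Sigma$ is \emph{asymptotically planar}, meaning that its principal curvatures vanish at infinity, then the Dirichlet Laplacian $-\Delta_D^\Omega$ has essential spectrum $[\kappa_1^2,\infty)$, see \cite{KL}. Discrete eigenvalues then exist precisely when
\begin{equation}\label{binding}
  \inf\sigma(-\Delta_D^\Omega)<\kappa_1^2 .
\end{equation}

For $n=2$, sufficient conditions for \eqref{binding} were given by Duclos, Exner and Krej\v{c}i\v{r}\'{\i}k \cite{DEK}; further ones appear in \cite{CEK,LL,LR}. Carron, Exner and Krej\v{c}i\v{r}\'{\i}k \cite{CEK} found that topology by itself is such a condition: if the Gauss curvature is integrable, one handle or a second end implies \eqref{binding}. They closed their paper by asking about ambient spaces of higher dimension and about Riemannian ones. For $n\geq3$, Lin and Lu \cite{LL,LL2} proved \eqref{binding} for \emph{parabolic} $\Sigma$ satisfying an integral curvature inequality, and asked in \cite{LL} what has to be assumed about $\Sigma$ in general. A rotationally symmetric class was treated in \cite{Mao}. Parabolicity leaves out the most natural examples, since for $n\geq3$ a hypersurface with a planar end is never parabolic.

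The purpose of the present paper is to find out how far topological binding survives in higher dimensions. We show that it survives in $\R^4$ with a single exception, that it survives in part in $\R^5$, $\R^6$ and $\R^7$, and that a single handle is not enough from $\R^6$ on.

Let us explain why parabolicity was needed. The trial functions of \cite{DEK,CEK,LL} are modifications of $\varphi(x)\cos\kappa_1u$, where $u$ is the normal coordinate and $\varphi$ is a cut-off function on $\Sigma$ of small Dirichlet energy. Such cut-offs do not exist on a non-parabolic manifold. In their place one has a Hardy inequality, and there are curved layers without any bound state. A topological criterion must therefore show that the attraction created by a handle beats the Hardy inequality, whatever the shape of the handle.

We do not construct trial functions. Instead we assume that \eqref{binding} fails, so that the equation $-\Delta v=\kappa_1^2v$ has a positive solution in $\Omega$. Using a solution of this kind as a weight in a soap bubble problem, we find a hypersurface separating the two walls on which the effective Hamiltonian of \emph{infinitely thin} layers is non-negative. This Hamiltonian turns out to have exactly the coupling constant required by the minimal surface method, and also by the Bochner method in dimension four.

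\section{Statement of Results}

All manifolds are smooth. Throughout, $\Sigma$ is a complete, non-compact, connected, oriented hypersurface of dimension $n\geq2$ with a unit normal field $\nu$. It may be immersed rather than embedded. In $\R^{n+1}$ we assume that its principal curvatures $k_1,\dots,k_n$ are bounded, and we call $a$ \emph{admissible} if
\begin{Assumption}{\Hi}
  $a\,\max_i\|k_i\|_\infty<1$.
\end{Assumption}
The layer is $\Omega:=\Sigma\times(-a,a)$ with the metric induced by $(x,u)\mapsto x+u\,\nu(x)$. If this map is injective, $\Omega$ is the tubular neighbourhood of $\Sigma$.

We write $B(x,R)$ for the geodesic balls of $\Sigma$ and fix a point $o\in\Sigma$. A \emph{round cylinder} is the product of a round two-sphere in $\R^3$ with $\R^{n-2}$. By a \emph{cyclide} we mean a hypersurface of $\R^5$ which has, at every point, two distinct principal curvatures of multiplicity two. These are the cyclides of Dupin of characteristic $(2,2)$, see \cite{Cecil}. An oriented four-manifold has a \emph{non-zero intersection form} if it carries closed, compactly supported two-forms $\alpha,\beta$ with $\int\alpha\wedge\beta\neq0$. The following theorem is our main result.

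\begin{Theorem}\label{thm.main}
Let $\Sigma$ be a hypersurface of $\R^{n+1}$ as above and let $a$ satisfy $\Hi$. Then each of the following conditions implies $\inf\sigma(-\Delta_D^\Omega)<\kappa_1^2$.
\begin{itemize}
\item[\emph{(a)}] $n=3$, and $\Sigma$ is neither diffeomorphic to $\R^3$ nor a round cylinder.
\item[\emph{(b)}] $n=4$, $\Sigma$ has a non-zero intersection form, $\vol B(o,R)=O(R^4)$ as $R\to\infty$, and $\Sigma$ is not a cyclide.
\item[\emph{(c)}] $4\leq n\leq6$, and there are classes $\alpha_1\in H^1_c(\Sigma;\Z)$ and $\alpha_2,\dots,\alpha_{n-2}\in H^1(\Sigma;\Z)$ whose cup product is non-zero in $H^{n-2}_c(\Sigma;\Z)$.
\end{itemize}
If $\Sigma$ is also asymptotically planar, each of them yields an isolated eigenvalue of finite multiplicity below the essential spectrum.
\end{Theorem}

The exceptions are genuine, and so is the dependence on the dimension.

\begin{Theorem}\label{thm.sharp}
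\emph{(i)} If $\Sigma$ is a round cylinder or a cyclide, then $\inf\sigma(-\Delta_D^\Omega)\geq\kappa_1^2$ for every admissible $a$.

\emph{(ii)} Let $P$ be a closed connected submanifold of $\R^{n+1}$ of dimension $0\leq j\leq n-3$ with a trivial normal bundle. Then $P\times\Sph^{n-j}$ with one point removed can be embedded in $\R^{n+1}$ as a complete, non-planar, asymptotically planar hypersurface with $\vol B(o,R)=O(R^n)$, such that $\inf\sigma(-\Delta_D^\Omega)\geq\kappa_1^2$ for all small $a$.
\end{Theorem}

Taking for $P$ a point, we see that $\R^3$ has to be excluded in (a). Thus $\R^3$ is the one and only diffeomorphism type for which a curved, asymptotically planar layer in $\R^4$ can have an empty discrete spectrum. The number of classes in (c) is optimal as well. Indeed, the punctured $\mathbb{T}^{n-2}\times\Sph^2$ satisfies (c), whereas the punctured $\mathbb{T}^{n-3}\times\Sph^3$ falls under Theorem~\ref{thm.sharp}.

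\begin{Example}
Join two parallel hyperplanes of $\R^4$ by a neck of any shape, or attach a handle of any shape to one hyperplane. The resulting $\Sigma$ is not parabolic, so \cite{LL} does not apply. By (a), every admissible layer about $\Sigma$ has a bound state.
\end{Example}

\begin{Example}
The boundary of a thin tube about a round two-sphere in $\R^5$ is a compact cyclide diffeomorphic to $\Sph^2\times\Sph^2$. Its inversion at one of its own points is a complete, asymptotically planar cyclide satisfying the other requirements of (b). No admissible layer about it has a discrete eigenvalue. After any compactly supported deformation which destroys the pairing of the principal curvatures somewhere, every admissible layer has one.
\end{Example}

Theorem~\ref{thm.main} comes from a principle which holds in any Riemannian manifold $N$ of dimension $n+1\leq7$. There we equip $\Omega=\Sigma\times(-a,a)$ with the metric $G=g_u+du^2$ induced by $(x,u)\mapsto\exp_x(u\,\nu(x))$, and we assume:
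\begin{Assumption}{\Hii}
  this map is a local diffeomorphism on $\overline\Omega:=\Sigma\times[-a,a]$, and $C^{-1}g_0\leq g_u\leq Cg_0$ for some constant $C$ and all $|u|\leq a$.
\end{Assumption}
In $\R^{n+1}$ this follows from $\Hi$. Let $\Pi:\overline\Omega\to\Sigma$ be the projection. If $S$ is a hypersurface with unit normal $\nu$, second fundamental form $A$ and mean curvature $H:=\operatorname{tr}A=\Div_S\nu$, we put
\begin{equation}\label{effective}
  L_S:=-\Delta_S+V_S,\qquad
  V_S:=\tfrac14H^2-\tfrac12|A|^2-\tfrac12\Ric(\nu,\nu),
\end{equation}
where $\Ric$ is the ambient Ricci tensor. In Euclidean space, $L_S$ is the effective Hamiltonian of thin layers \cite{daCosta,Tolar}. For a continuous potential $U$, we write $-\Delta+U\geq0$ if the quadratic form is non-negative on $C_0^\infty$. We write $-\Delta+U\succ0$ if $-\Delta+U-W\geq0$ for some continuous, everywhere positive function $W$.

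\begin{Theorem}\label{thm.reduction}
Let $n\leq6$, assume $\Hii$, and suppose that $\inf\sigma(-\Delta_D^\Omega)\geq\kappa_1^2$. Then at least one of the following holds.
\begin{itemize}
\item[\emph{(A)}] $L_\Sigma\geq0$.
\item[\emph{(B)}] There is a complete connected oriented hypersurface $S\subset\Omega$ such that $\Pi:S\to\Sigma$ is proper of degree one and $L_S\succ0$.
\end{itemize}
If $N=\R^{n+1}$ and $\Hi$ holds, then $S$ in \emph{(B)} can be chosen so that
\begin{equation}\label{volume}
  \vol\big(S\cap\Pi^{-1}B(o,R)\big)\leq C\vol B(o,R+1)
\end{equation}
with $C$ independent of $R$.
\end{Theorem}

For surfaces this has a quick consequence.

\begin{Corollary}\label{cor.surfaces}
Let $n=2$, assume $\Hii$, and let $N$ have non-negative Ricci curvature. Then \eqref{binding} holds unless $\Sigma$ is totally umbilic and $\Ric(\nu,\nu)$ vanishes along $\Sigma$.
\end{Corollary}

In $\R^3$ only the plane is left. For smooth surfaces, this includes the case of positive total Gauss curvature raised in \cite{DEK,CEK}. Combining the corollary with Theorems~\ref{thm.main} and~\ref{thm.sharp}, we obtain the effect of a single handle in every dimension.

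\begin{Corollary}\label{cor.handles}
Let $1\leq j\leq l$ and $n=j+l$. Consider the complete, asymptotically planar hypersurfaces of $\R^{n+1}$ with $\vol B(o,R)=O(R^n)$ which are diffeomorphic to $\R^n\#(\Sph^j\times\Sph^l)$.
\begin{itemize}
\item[\emph{(i)}] If $l\leq2$, every admissible layer about any of them has a discrete eigenvalue, except for the cyclides when $j=l=2$.
\item[\emph{(ii)}] If $l\geq3$, some of them carry admissible layers with no discrete eigenvalue.
\end{itemize}
\end{Corollary}

Let us say where the tools come from. The soap bubbles are Gromov's $\mu$-bubbles \cite{Gromov}, in the weighted form of \cite{CL}. They were used in \cite{HKKZ,CS1} to bound the width of compact bands by a principal eigenvalue. Our layers are non-compact and sit exactly at the borderline width, where the usual barriers are missing; dealing with this is the main point of Theorem~\ref{thm.reduction}. For (a) we adapt the argument of Schoen and Yau \cite{SY} on three-manifolds of positive Ricci curvature. Spectral versions of their theorem, under other hypotheses, are given in \cite{Carron,CS2}. In $\R^4$, the inequality $L_S\geq0$ implies $-2\Delta+\Ric_{\min}\geq0$ on $S$, which is the critical condition whose splitting theory is developed in \cite{MP,SWZ}. The slicing used for (c) is of the kind studied in \cite{BHJ}, and the ends are handled by a device from \cite{Zhu,CL}. For (b) we combine a pointwise bound on the Bochner operator, known from \cite{OV}, with a refined Kato inequality, in the manner of \cite{BC}.

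\section{Preliminaries}

Write $\Sigma_u:=\Sigma\times\{u\}$ and $d\Omega=J\,d\Sigma\,du$, so that $J=1$ at $u=0$. The mean curvature of $\Sigma_u$ is $H_u=\Delta u=\partial_u\log J$, and the Riccati equation gives $\partial_uH_u=-|A_u|^2-\Ric(\partial_u,\partial_u)$. Hence $\partial_u^2J^{1/2}=V_{\Sigma_u}J^{1/2}$, and therefore
\begin{equation}\label{Laplacian}
  -\Delta\psi=L_{\Sigma_u}\psi-J^{-1/2}\,\partial_u^2\big(J^{1/2}\psi\big).
\end{equation}
The lowest Dirichlet eigenvalue of $(-a,a)$ is $\kappa_1^2$, with eigenfunction $\chi(u):=\cos\kappa_1u$. So \eqref{Laplacian} shows that
\begin{equation}\label{converse}
  L_{\Sigma_u}\geq0\ \text{ for all }|u|<a
  \quad\Longrightarrow\quad
  \inf\sigma(-\Delta_D^\Omega)\geq\kappa_1^2 .
\end{equation}
We fix an exhaustion of $\Sigma$ by connected precompact smooth domains $\mathcal{D}_i$ with $\overline{\mathcal{D}}_i\subset\mathcal{D}_{i+1}$, and put $\Omega_i:=\mathcal{D}_i\times(-a,a)$. Riemannian measures are omitted from integrals.

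\subsection{Positive solutions}

For smooth $v>0$ and $f\in C_0^\infty$, integration by parts gives
\begin{equation}\label{gs}
  \int|\nabla(vf)|^2+U(vf)^2=\int v^2|\nabla f|^2+f^2\,v\,(-\Delta v+Uv).
\end{equation}

\begin{Lemma}\label{lem.positive}
Let $M$ be a complete connected manifold and let $U$ be continuous on $M$.
\begin{itemize}
\item[\emph{(i)}] If $-\Delta+U\succ0$, there is a smooth $v>0$ with $-\Delta v+Uv>0$ everywhere.
\item[\emph{(ii)}] If $V$ is smooth, $-\Delta+V\geq0$, $U\geq V$ and $U\not\equiv V$, then $-\Delta+U\succ0$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $V$ is smooth and $-\Delta+V\geq0$, there is a smooth $v>0$ with $-\Delta v+Vv\geq0$. This is \cite[Thm.~1]{FCS} for non-compact $M$, and for closed $M$ one takes the ground state. Choosing a smooth $V$ with $U-W<V<U$ gives (i).

In (ii), the right-hand side of \eqref{gs} is at least $\int v^2\big(|\nabla f|^2+(U-V)f^2\big)$. Let $M_i$ be an exhaustion by connected precompact smooth domains, with $U\not\equiv V$ on $M_1$. By the Poincar\'e inequality, the last integral is at least $c_i\int_{M_i}(vf)^2$ with $c_i>0$. Summing these inequalities with the weights $2^{-i}$ produces $W$.
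\end{proof}

\begin{Lemma}\label{lem.Dirichlet}
Let $q\in C^\infty(\overline\Omega)$ and $-\Delta-q\geq0$ in $\Omega$. Then $-\Delta v=qv$ has a solution $v\in C^\infty(\overline\Omega)$ such that $v/\chi$ lies between two positive constants on each $\Omega_i$.
\end{Lemma}

\begin{proof}
By strict domain monotonicity, the lowest Dirichlet eigenvalue of $-\Delta-q$ in $\Omega_i$ is positive. Take a non-zero, non-negative $f_i\in C_0^\infty(\Omega_i\setminus\overline\Omega_{i-1})$. The solution $v_i\in W_0^{1,2}(\Omega_i)$ of $(-\Delta-q)v_i=f_i$ is positive, and we normalise it to be $1$ at a fixed point.

We now use the Harnack inequality up to the boundary \cite{BCN}: a positive solution vanishing on a $C^2$ portion of the boundary is bounded, locally up to that portion, by a constant times its value at an interior point. Together with Schauder estimates, it gives a subsequence converging smoothly on compact subsets of $\overline\Omega$. The limit is positive in $\Omega$ and vanishes on the walls $u=\pm a$. Its normal derivative there is non-zero by Hopf's lemma.
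\end{proof}

\subsection{Weighted soap bubbles}

Let $v>0$ and $p$ be smooth functions on a Riemannian manifold. For sets $E$ of locally finite perimeter consider
\[
  \F(E):=\int_{\partial^*E}v^2+2\int_Ep\,v^2 .
\]
We only compare sets which differ inside a compact set, so the differences of the values of $\F$ are finite. If $E$ minimises $\F$ under such changes and the ambient dimension is at most seven, then $S=\partial E$ is a smooth embedded hypersurface. Sequences of minimisers subconverge locally to minimisers. We refer to \cite{Maggi,CL} for these standard facts.

Put $\ell:=\log v$ and let $\nu$ be the outward normal. The first and second variations of $\F$ give
\begin{gather}
  H+2\,\partial_\nu\ell+2p=0,\label{first}\\
  \int_Sv^2\Big(|\nabla_S\phi|^2+\big(2\Hess\ell(\nu,\nu)+2\,\partial_\nu p-|A|^2-\Ric(\nu,\nu)\big)\phi^2\Big)\geq0\label{second}
\end{gather}
for all $\phi\in C_0^\infty(S)$. Any two-sided immersed hypersurface satisfying \eqref{first} and \eqref{second} will be called a \emph{stable $(v,p)$-bubble}. The next lemma links these bubbles with the Hamiltonian \eqref{effective}.

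\begin{Lemma}\label{lem.bubble}
Put $q(p):=|\nabla p|-p^2$. If $S$ is a stable $(v,p)$-bubble, then
\[
  \int_S|\nabla_S\psi|^2+V_S\,\psi^2\ \geq\ \int_S\Big(-\frac{\Delta v}{v}-q(p)\Big)\psi^2
  \qquad\text{for all }\psi\in C_0^\infty(S).
\]
\end{Lemma}

\begin{proof}
We have $\Hess\ell(\nu,\nu)=\Delta\ell-\Delta_S\ell-H\partial_\nu\ell$ and $\Delta\ell=\Delta v/v-|\nabla_S\ell|^2-(\partial_\nu\ell)^2$. By \eqref{first}, $(\partial_\nu\ell)^2+H\partial_\nu\ell=p^2-H^2/4$. Thus
\[
  \Hess\ell(\nu,\nu)=\frac{\Delta v}{v}-\Delta_S\ell-|\nabla_S\ell|^2+\frac{H^2}4-p^2 .
\]
Insert this and $\phi=\psi/v$ into \eqref{second}, and integrate the term containing $\Delta_S\ell$ by parts. The result is
\[
  \int_S2|\nabla_S\psi|^2-|\nabla_S\psi-\psi\nabla_S\ell|^2
  +2\Big(V_S+\frac{\Delta v}{v}+\partial_\nu p-p^2\Big)\psi^2\geq0 .
\]
It remains to drop the second term and to use $\partial_\nu p\leq|\nabla p|$.
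\end{proof}

Minimisers will be confined by the following barrier argument. Let a hypersurface $\Gamma$ divide the manifold into a lower and an upper side. Let $Z$ be a smooth unit vector field which is the upward normal on $\Gamma$. Denote by $T_+$ the part of $E$ above $\Gamma$, and by $T_-$ the part of the complement of $E$ below $\Gamma$. The divergence theorem gives
\begin{equation}\label{barrier}
\begin{aligned}
  \F(E)-\F(E\setminus T_+)&\geq\int_{T_+}\big(\Div(v^2Z)+2pv^2\big),\\
  \F(E)-\F(E\cup T_-)&\geq-\int_{T_-}\big(\Div(v^2Z)+2pv^2\big),
\end{aligned}
\end{equation}
whenever the respective set $T_\pm$ is precompact in the region where $v$, $p$ and $Z$ are smooth.

\section{Reduction to the Effective Hamiltonian}

In this section we prove Theorem~\ref{thm.reduction}. By assumption, $-\Delta-\kappa_1^2\geq0$ in $\Omega$. Let $v_0$ be the solution given by Lemma~\ref{lem.Dirichlet} for $q=\kappa_1^2$, and put $p_0:=\kappa_1\tan\kappa_1u$. Then $q(p_0)=\kappa_1^2$, so $L_S\geq0$ on any stable $(v_0,p_0)$-bubble $S$. However, the singularities of $\partial_u\log v_0$ and $p_0$ at the walls cancel in \eqref{first}, and minimising sequences may drift to a wall. We therefore distinguish two cases, according to whether the function
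\[
  D:=\Div(v_0^2\nabla u)+2p_0v_0^2=v_0^2\,\partial_u\log\big(Jv_0^2/\chi^2\big)
\]
vanishes identically or not.

\subsection{The case $D\equiv0$}

Here $J^{1/2}v_0=w(x)\chi(u)$ with a smooth $w>0$ on $\Sigma$. By \eqref{Laplacian}, the equation $-\Delta v_0=\kappa_1^2v_0$ becomes $L_{\Sigma_u}v_0=0$. At $u=0$ this reads $L_\Sigma w=0$, and (A) follows from \eqref{gs}.

\subsection{The case $D\not\equiv0$: a strict inequality}

We shall modify $v_0$ and $p_0$ so that $p$ blows up strictly inside the layer.

Choose a small ball $\mathcal{B}$ with closure in $\Omega$ and $\xi\in C_0^\infty(\mathcal{B})$ with $\int\xi D>0$. Since $\partial_up_0\geq\kappa_1^2$, the function $q_1:=q(p_0+\varepsilon\xi)$ is smooth for small $\varepsilon>0$. It equals $\kappa_1^2$ outside $\supp\xi$, and
\[
  q_1-\kappa_1^2=\varepsilon\,(\partial_u\xi-2p_0\xi)+O(\varepsilon^2),
  \qquad
  \int(\partial_u\xi-2p_0\xi)\,v_0^2=-\int\xi D<0 .
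\]
Consider the form $\int_{\mathcal{B}}v_0^2\big(\frac12|\nabla f|^2-(q_1-\kappa_1^2)f^2\big)$ with domain $W^{1,2}(\mathcal{B})$ in $L^2(\mathcal{B},v_0^2\,d\Omega)$. For $\varepsilon=0$ its lowest eigenvalue is zero and simple, with a constant eigenfunction. By first-order perturbation theory, this eigenvalue is a positive number $c$ for small $\varepsilon>0$. We fix such an $\varepsilon$. For $\psi=v_0f\in C_0^\infty(\Omega)$, the identity \eqref{gs} then gives
\begin{equation}\label{gain}
  \int_\Omega|\nabla\psi|^2-q_1\psi^2\ \geq\ \frac12\int_\Omega v_0^2|\nabla f|^2+c\int_{\mathcal{B}}v_0^2f^2 .
\end{equation}

On $\Omega_i$ the measure $v_0^2\,d\Omega$ is comparable to the product of $d\Sigma$ and $\chi^2du$. Both factors satisfy a Poincar\'e inequality, the second one with the spectral gap $3\kappa_1^2$. Hence so does the product, and the right-hand side of \eqref{gain} is at least $c_i\int_{\Omega_i}\psi^2$ with $c_i>0$. Summing with the weights $2^{-i}$, we obtain a smooth function $W:\Sigma\to(0,1]$, independent of $u$, such that $-\Delta-q_1-W\geq0$ in $\Omega$. Let $v$ be the solution of
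\begin{equation}\label{v}
  -\Delta v=(q_1+W)\,v
\end{equation}
provided by Lemma~\ref{lem.Dirichlet}.

Next we spend half of $W$ on narrowing the layer. Let $\delta$ be a smooth positive function on $\Sigma$ with $\delta^2\leq\kappa_1$. By a partition of unity, $\delta+|\nabla\delta|$ can be made smaller than any prescribed positive continuous function. Put
\[
  \tau_1:=\kappa_1+\delta^2,\qquad\tau_2:=\kappa_1+2\delta^2,\qquad b:=\frac{\pi}{2\tau_1}\in[a/2,a),
\]
and define, on $\Omega':=\{|u|<b(x)\}$,
\[
  \hat p:=\tau_2\tan\tau_1u,\qquad p:=\hat p+\varepsilon\xi .
\]
With $t:=\tan\tau_1u$ we have $\partial_u\hat p=\tau_1\tau_2(1+t^2)$. The component $\nabla'\hat p$ of the gradient tangent to $\Sigma_u$ satisfies $|\nabla'\hat p|\leq C\delta|\nabla\delta|(1+t^2)$. Therefore
\[
  |\nabla\hat p|\leq\partial_u\hat p+\frac{|\nabla'\hat p|^2}{2\,\partial_u\hat p}
  \leq\big(\tau_1\tau_2+C'\delta^2|\nabla\delta|^2\big)(1+t^2)\leq\tau_2^2(1+t^2),
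\]
as soon as $C'|\nabla\delta|^2\leq\kappa_1$. This means that $q(\hat p)\leq\tau_2^2$.

We take $\delta$ so small that $\tau_2^2\leq\kappa_1^2+W/2$ and $\supp\xi\subset\Omega'$. On the compact set $\supp\xi$, the function $\hat p$ tends to $p_0$ in $C^1$ when $\delta$ tends to zero in $C^1$. After decreasing $\delta$ once more, we thus have $q(p)\leq q_1+W/2$ in all of $\Omega'$. By \eqref{v},
\begin{equation}\label{strict}
  -\frac{\Delta v}{v}-q(p)\geq\frac W2>0\qquad\text{in }\Omega'.
\end{equation}

\subsection{Construction of the hypersurface}

The function $v$ is smooth and positive on the closure of $\Omega'$, while $p\to\pm\infty$ as $u\to\pm b(x)$, locally uniformly in $x$. Let $s:\Sigma\to(0,a/8)$ be smooth with $|\nabla s|+|\Hess s|\leq1$. The graphs $u=\pm(b-ts)$, $0<t<3$, foliate two collars of $\partial\Omega'$. Let $Z$ be their upward unit normal field. Since $\Div Z$ is the mean curvature of the graphs, $|\Div(v^2Z)|/v^2$ is bounded by a continuous function of $x$ which does not depend on the choice of $s$. So we may choose $s$ so small that $\Div(v^2Z)+2pv^2$ is positive in the upper collar and negative in the lower one.

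For each $i$, minimise $\F$ among the sets $E$ with
\[
  \{u<-b+s\}\subset E\subset\{u<b-s\},\qquad E=\{u<0\}\ \text{ outside }\Omega_i .
\]
A minimiser $E_i$ exists by compactness in $BV$. By \eqref{barrier}, its boundary lies in $\{|u|\leq b-2s\}$. A subsequence converges locally to a set $E$ which minimises $\F$ under compactly supported changes in $\{|u|<b-s\}$. Its boundary $\hat S$ is a smooth stable $(v,p)$-bubble contained in $\{|u|\leq b-2s\}$, and it separates the two walls. As $\hat S$ is closed in $\overline\Omega$, the map $\Pi:\hat S\to\Sigma$ is proper, and the components of $\hat S$ are complete by $\Hii$. By Lemma~\ref{lem.bubble} and \eqref{strict}, $L_S\succ0$ on each component $S$.

The degree of $\Pi|_S$ is the intersection number of $S$ with a generic segment $\{x\}\times[-a,a]$. These numbers add up to one, so one of them is non-zero; let $S$ be the corresponding component. Every loop in $\overline\Omega$ can be pushed into a wall, so it has intersection number zero with $S$. Hence $S$ divides $\overline\Omega$ into two parts, and the crossings of the segment alternate in sign. The degree is therefore $\pm1$, and we orient $S$ so that it is $1$. This proves (B).

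\subsection{The volume estimate}

Assume now that $N=\R^{n+1}$ and that $\Hi$ holds. The weight $v^2$ degenerates at the walls, so \eqref{volume} needs an argument. Fix $x_0\in\Sigma$ and put $m:=v(x_0,0)$ and $d:=a-|u|$. The constants below do not depend on $x_0$.

The walls have bounded curvature and the potential in \eqref{v} is bounded. Hence the Harnack inequality up to the boundary, Hopf's barrier and the boundary $W^{2,r}$ estimates \cite[Thm.~9.13]{GT} hold with uniform constants. On $B(x_0,2)\times(-a,a)$ they give
\[
  C^{-1}md\leq v\leq Cmd,\qquad\|v\|_{C^{1,1/2}}\leq Cm .
\]
For $u\geq0$ we have $p_0=1/d+O(d)$, and $-v/d$ is the mean value of $\partial_uv$ over $(u,a)$. Thus $|\partial_uv+p_0v|\leq Cmd^{1/2}$. Moreover, $\hat p\geq p_0$ for $u\geq0$, and $H_u$ and $\xi$ are bounded. For $0\leq u<b$ it follows that
\begin{equation}\label{almost}
  \Div(v^2\nabla u)+2pv^2=2v\,(\partial_uv+pv)+H_uv^2\geq-Cm^2d^{3/2}.
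\end{equation}

The volume of $B(x_0,2)$ is bounded. By the coarea formula, some ball $B:=B(x_0,r)$ with $1<r<2$ therefore has perimeter at most $C$. For $0<t\leq a$ put $\mathcal{C}_t:=B\times(a-t,a)$ and $T:=E\cap\mathcal{C}_t$. Let $\theta$ be the angle between $\nabla u$ and the outward normal of $\hat S$. Comparing $E$ with $E\setminus T$, we get
\[
  \int_{\hat S\cap\mathcal{C}_t}v^2+2\int_Tpv^2\leq\int_{\partial^*T\cap\{u=a-t\}}v^2+Cm^2t^3,
\]
where the last term accounts for the lateral boundary of $\mathcal{C}_t$. The field $v^2\nabla u$ has no flux through that boundary. So the integral on the right equals $\int_{\hat S\cap\mathcal{C}_t}v^2\cos\theta-\int_T\Div(v^2\nabla u)$, and \eqref{almost} yields
\[
  \int_{\hat S\cap\mathcal{C}_t}v^2(1-\cos\theta)\leq Cm^2t^{5/2}.
\]
On $\mathcal{C}_t\setminus\mathcal{C}_{t/2}$ we have $v\geq mt/C$. Hence the integral of $1-\cos\theta$ over the part of $\hat S$ in this set is at most $Ct^{1/2}$. We sum over $t=2^{-i}a$, $i\geq0$. The same argument applies to $u<0$, with the complement of $E$ in place of $E$, and the part of $\hat S$ in $B\times\{0\}$ has volume at most $\vol B$. Altogether,
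\[
  \int_{\hat S\cap\Pi^{-1}B}(1-\cos\theta)\leq C .
\]
On the other hand, $\int_{\hat S\cap\Pi^{-1}B}J^{-1}\cos\theta=\vol B$, because $\Pi|_{\hat S}$ has degree one. Since $J$ lies between two positive constants, we conclude that $\vol(\hat S\cap\Pi^{-1}B)\leq C$.

Finally, let $x_0$ run through a maximal $1$-separated subset of $B(o,R)$. The corresponding balls $B$ cover $B(o,R)$. The balls $B(x_0,\frac12)$ are disjoint and lie in $B(o,R+1)$. Their volumes are bounded below, because $\Sigma$ has a bounded second fundamental form. This gives \eqref{volume}.
\hfill\qed

\section{Topologically Induced Spectrum}

We now prove Theorem~\ref{thm.main} and Corollary~\ref{cor.surfaces}. It is convenient to replace the potential \eqref{effective} by an intrinsic one which passes to hypersurfaces. For a Riemannian manifold $M$ of dimension at least two, put
\[
  U_M:=\tfrac14\Scal_M-\tfrac12\max\{0,\sec_{\max}\},
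\]
where $\sec_{\max}$ is the largest sectional curvature at the given point. We call $M$ \emph{repulsive} if it is complete, connected and oriented, and $-\Delta+U_M\succ0$. By Lemma~\ref{lem.positive}(i) and \eqref{gs}, connected coverings of repulsive manifolds are repulsive.

Let $S$ be a hypersurface of $M$, with $\dim S\geq2$. By the Gauss equation, $4V_S=\Scal_S-\Scal_M-|A|^2$, and the sectional curvatures of $S$ exceed those of $M$ by at most $|A|^2/2$. Hence
\begin{equation}\label{hereditary}
  U_M+V_S\leq U_S .
\end{equation}
Together with Lemma~\ref{lem.bubble}, this gives the following rule.
\begin{itemize}
\item[$(*)$] If $M$ is oriented and $-\Delta v/v+U_M-q(p)>0$, then every complete connected stable $(v,p)$-bubble in $M$ is repulsive.
\end{itemize}

\begin{Lemma}\label{lem.surface}
Let $Y$ be a complete connected oriented surface with Gauss curvature $K_Y$. If $U\leq\min\{0,K_Y/2\}$ is continuous and $-\Delta+U\geq0$, then $U\equiv0$. In particular, no surface is repulsive.
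\end{Lemma}

\begin{proof}
If $Y$ is closed, use a constant trial function. Otherwise we use a theorem of Castillon \cite{Castillon}: a complete non-compact surface on which $-\Delta+\gamma K_Y\geq0$ for some $\gamma>1/4$ is conformally equivalent to $\mathbb{C}$ or $\mathbb{C}\setminus\{0\}$. It applies with $\gamma=1/2$. So there are cut-off functions which equal one on any given compact set and have arbitrarily small Dirichlet energy. They show that $U\equiv0$. The last claim follows since $U_Y=\min\{0,K_Y/2\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.surfaces}]
In dimension three, $U_N=\min\{\Scal_N/4,\Ric_{\min}/2\}\geq0$. So $V_S\leq U_S$ for every surface $S$ in $N$. If \eqref{binding} fails, Lemma~\ref{lem.surface} excludes the alternative (B) of Theorem~\ref{thm.reduction}, and in the alternative (A) it gives $V_\Sigma\equiv0$. It remains to note that $V_\Sigma=-\frac14(k_1-k_2)^2-\frac12\Ric(\nu,\nu)$.
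\end{proof}

\begin{Lemma}\label{lem.slice}
Let $M$ be repulsive, of dimension $3\leq m\leq6$. Then every class in $H_{m-1}(M;\Z)$ is a sum of classes of closed immersed repulsive hypersurfaces. In particular, $H_2(M;\Z)=0$ if $m=3$.
\end{Lemma}

\begin{proof}
It suffices to consider a non-zero class represented by a closed, connected, oriented, embedded hypersurface $Y_0$. If $Y_0$ does not separate $M$, we pass to the infinite cyclic covering dual to $Y_0$, in which a lift of $Y_0$ does separate. Both sides are unbounded, since the class is non-zero. By smoothing half of the signed distance from $Y_0$, we get a smooth proper surjective function $\rho$ to $\R$ with $|\nabla\rho|\leq1$. Its regular level sets are homologous to $Y_0$.

Take $v>0$ with $W:=-\Delta v/v+U_M>0$, and $\varepsilon>0$ with $W>\varepsilon$ on $\{|\rho|\leq2\}$. Let $\eta\in C_0^\infty((-1,1))$ be even, with $0\leq\eta\leq1=\eta(0)$. The solution of
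\[
  h'=h^2+\varepsilon\eta,\qquad h(0)=0,
\]
is odd and non-decreasing, and it blows up at finite times $\pm t_0$. By Sard's theorem, there is $c\in(-1,1)$ such that $\pm t_0$ are regular values of $\rho+c$. The function $p:=h(\rho+c)$ satisfies $q(p)\leq\varepsilon\eta(\rho+c)<W$ in the precompact band $\{|\rho+c|<t_0\}$.

Since $p\to\pm\infty$ at the boundary of the band, the nearby level sets of $\rho$ are barriers in the sense of \eqref{barrier}, with $Z=\nabla\rho/|\nabla\rho|$. Minimising $\F$ between them, we obtain a closed stable $(v,p)$-bubble homologous to $Y_0$. Its components are repulsive by $(*)$. The last claim follows from Lemma~\ref{lem.surface}.
\end{proof}

\begin{Lemma}\label{lem.dominate}
Let $\Sigma$ be a hypersurface of $\R^{n+1}$, $3\leq n\leq6$, which is neither a hyperplane nor a round cylinder. Assume $\Hi$ and suppose that \eqref{binding} fails. Then there is a proper map of degree one from a repulsive $n$-manifold onto $\Sigma$.
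\end{Lemma}

\begin{proof}
By \eqref{hereditary}, $V_S\leq U_S$ for all Euclidean hypersurfaces. In the alternative (B) of Theorem~\ref{thm.reduction}, $S$ is therefore repulsive. In the alternative (A), $\Sigma$ itself is repulsive by Lemma~\ref{lem.positive}(ii), unless $V_\Sigma\equiv U_\Sigma$. This identity says that $|A|^2=2\max\{0,\max_{i<j}k_ik_j\}$, so the principal curvatures are $(k,k,0,\dots,0)$ at every point. We show that $k$ is then constant.

On the open set $\{k\neq0\}$, let $\E_k$ and $\E_0$ be the eigendistributions of $A$. By the Codazzi equation, $k$ is constant along $\E_k$ and $\E_0$ has totally geodesic leaves. The same equation shows that, for $X\in\E_k$ and a unit section $T$ of $\E_0$, the $\E_k$-component of $\nabla_XT$ is $\beta X$ with $\beta=-Tk/k$. Along a geodesic tangent to $\E_0$, the Gauss equation $R(X,T)T=0$ gives $\beta'=-\beta^2$, that is, $(1/k)''=0$.

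An affine function does not blow up in finite time, so the whole geodesic stays in $\{k\neq0\}$. The affine function $1/k$ has no zero on it, so it is constant. Thus $k$ is locally constant on $\{k\neq0\}$, and by continuity it is constant on $\Sigma$. A complete hypersurface with constant principal curvatures $(k,k,0,\dots,0)$ is a hyperplane or a round cylinder, and both were excluded.
\end{proof}

\subsection{Condition (a)}

Suppose that \eqref{binding} fails and that $\Sigma$ is neither a hyperplane nor a round cylinder. We have to show that $\Sigma$ is diffeomorphic to $\R^3$. Let $f:M\to\Sigma$ be the map of Lemma~\ref{lem.dominate}; the manifold $(M,g)$ is non-compact.

We use the fact that a contractible open three-manifold is diffeomorphic to $\R^3$ if it is simply connected at infinity (see \cite{Edwards,Stallings}, combined with the Poincar\'e conjecture \cite{MT}). The latter property means that, for each compact $K$, all loops outside some larger compact set are contractible in the complement of $K$. We first verify these hypotheses for $M$, following the scheme of \cite{SY}.

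Take $v>0$ with $-\Delta v+U_Mv>0$. The area of a surface $Y$ in the metric $\hat g:=v^2g$ is $\int_Yv^2$. So two-sided stable minimal surfaces of $\hat g$ are stable $(v,0)$-bubbles. The metric $\hat g$ may be incomplete, and distances will always refer to $g$.

\smallskip
\emph{Claim.} Let $K$ be a compact subset of a connected covering $M'$ of $M$, and let $K_R$ be its $R$-neighbourhood. For large $R$, no compact two-sided immersed surface meets $K$, has its boundary outside $K_R$, and is stable minimal for $\hat g$ inside $K_R$.
\smallskip

Otherwise there are such surfaces $Y_i$ with $R_i\to\infty$. By Schoen's curvature estimate for stable minimal surfaces \cite{Schoen}, their second fundamental forms are uniformly bounded on each compact subset of $M'$, for large $i$. Choose base points $y_i\in Y_i$ lying in $K$. A subsequence of $(Y_i,y_i)$ converges smoothly, in the pointed sense, to a connected immersed stable $(v,0)$-bubble which is complete for $g$. It is repulsive by $(*)$, which contradicts Lemma~\ref{lem.surface}. The claim is proved.

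By Lemma~\ref{lem.slice}, the universal covering of $M$ has $H_2=0$. Being a simply connected open three-manifold, it is contractible. Hence $\pi_1(M)$ is torsion-free. If it is non-trivial, some covering $M'$ has fundamental group $\Z$. Let $\gamma$ be a loop generating this group. A regular fibre $Y_0$ of a smooth map $M'\to\Sph^1$ of degree one on $\gamma$ has intersection number one with $\gamma$. In a large compact domain $M''\subset M'$ with boundary transversal to $Y_0$, minimise the $\hat g$-area among the integral currents homologous to $Y_0\cap M''$ with the same boundary. In the interior of $M''$, the support of a minimiser is a smooth two-sided stable minimal surface, and it meets $\gamma$. This contradicts the claim. So $M$ is contractible.

If $M$ is not simply connected at infinity, there are a compact set $K$ and, for each $R$, a smooth Jordan curve outside $K_R$ which is not contractible in $M\setminus K$. Take a compact domain containing $K_{R+1}$, in whose interior the curve is contractible. Change $\hat g$ near the boundary of this domain so that the boundary becomes convex. The curve then bounds a disc of least area, which is immersed in its interior \cite{MY,Gulliver}. This disc meets $K$, again contradicting the claim. Thus $M$ is diffeomorphic to $\R^3$.

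It remains to pass from $M=\R^3$ to $\Sigma$. A proper map of degree one between connected oriented manifolds is surjective on fundamental groups and on homology. Hence $\Sigma$ is contractible, and in particular it has one end. Given a compact $K\subset\Sigma$, take a closed ball $B\subset\R^3$ containing $f^{-1}(K)$. Let $O'$ be the unbounded component of $\Sigma\setminus(K\cup f(B))$; its complement is compact. Let $O$ be the unique unbounded component of $f^{-1}(O')$. The map $f:O\to O'$ is proper. It has degree one, because all preimages of a distant point lie in $O$. Every loop in $O'$ is therefore homotopic in $O'$ to the image of a loop in $O$. The latter loop is contractible in $\R^3\setminus B$, and $f$ maps this set into $\Sigma\setminus K$. So $\Sigma$ is simply connected at infinity, and hence diffeomorphic to $\R^3$.
\hfill\qed

\subsection{Condition (b)}

We begin with the exceptional case.

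\begin{Lemma}\label{lem.cyclide}
Let $S$ be a connected hypersurface of $\R^5$ whose principal curvatures have the form $(\lambda,\lambda,\mu,\mu)$ at every point. If $S$ is not totally umbilic, then $w:=|\lambda-\mu|$ is everywhere positive, so that $S$ is a cyclide, and $L_Sw=0$.
\end{Lemma}

\begin{proof}
On the open set $\{w>0\}$ put $f:=\log w$. Let $X,X'$ be sections of the eigendistribution $\E_\lambda$, and $Y,Y'$ sections of $\E_\mu$. The Codazzi equation gives $X\lambda=Y\mu=0$ and
\[
  \langle\nabla_XX',Y\rangle=\langle X,X'\rangle\,Yf,\qquad
  \langle\nabla_YY',X\rangle=\langle Y,Y'\rangle\,Xf .
\]
So both distributions have totally geodesic leaves in the metric $e^{2f}g$, which is therefore locally a product. Its mixed sectional curvatures vanish. By the formula for a conformal change, this means that
\begin{equation}\label{mixed}
  \Hess f(X,X)+\Hess f(Y,Y)=\lambda\mu+(Xf)^2+(Yf)^2-|\nabla f|^2
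\end{equation}
for unit vectors $X\in\E_\lambda$ and $Y\in\E_\mu$. Summing over orthonormal bases, we get $\Delta f+|\nabla f|^2=2\lambda\mu=V_S$. Thus $L_Sw=0$ on $\{w>0\}$.

Suppose that $w$ has a zero. Then some small ball in $\{w>0\}$ has a zero $x_0$ of $w$ on its boundary. Choosing $X$ and $Y$ orthogonal to $\nabla f$ in \eqref{mixed}, we find
\[
  \Hess(w^2)(X,X)+\Hess(w^2)(Y,Y)=2\lambda\mu\,w^2-2|\nabla w|^2 .
\]
The function $w^2=|A|^2-H^2/4$ is smooth on $S$ and has a minimum at $x_0$, so its Hessian there is non-negative. Hence $\nabla w\to0$ as one approaches $x_0$ within the ball. This contradicts Hopf's lemma for the equation $L_Sw=0$.
\end{proof}

On a hypersurface $S$ of $\R^5$, the curvature term of the Weitzenb\"ock formula for two-forms is diagonal in a principal frame. Its eigenvalues are
\[
  (k_i+k_j)(k_l+k_m)=2V_S+\tfrac12(k_i-k_j)^2+\tfrac12(k_l-k_m)^2,
\]
where $\{i,j,l,m\}=\{1,2,3,4\}$. Let $2\Lambda_S$ be the smallest of them. Then $\Lambda_S\geq V_S$, with equality exactly where the principal curvatures coincide in pairs.

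Assume (b) and suppose that \eqref{binding} fails. As $\Sigma$ is non-compact and has a non-zero intersection form, it is not totally umbilic. It is not a cyclide either, so $\Lambda_\Sigma\not\equiv V_\Sigma$ by Lemma~\ref{lem.cyclide}. Let $S$ be the hypersurface of Theorem~\ref{thm.reduction} in the alternative (B), and let $S:=\Sigma$ in the alternative (A). In both cases, using Lemma~\ref{lem.positive}(ii) in the latter, we have
\begin{equation}\label{Lambda}
  -\Delta_S+\Lambda_S-W\geq0
\end{equation}
with a continuous $W>0$.

Since $\Pi|_S$ is proper of degree one, $S$ carries closed, compactly supported two-forms $\alpha,\beta$ with $\int_S\alpha\wedge\beta\neq0$. Let $\omega$ be the $L^2$-projection of $\alpha$ onto the orthogonal complement of the differentials of compactly supported one-forms. It is closed and co-closed, hence smooth. It is non-zero, because $\int_S\omega\wedge\beta=\int_S\alpha\wedge\beta$.

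Closed and co-closed two-forms in dimension four satisfy the refined Kato inequality $|\nabla\omega|^2\geq\frac32|\nabla|\omega||^2$, see \cite{Seaman}. For $y:=|\omega|^2$ and $\varepsilon>0$, the Weitzenb\"ock formula therefore gives
\[
  \Delta_Sy\geq\frac34\,\frac{|\nabla y|^2}{y+\varepsilon}+4\Lambda_S\,y .
\]
For $\phi:=(y+\varepsilon)^{1/4}$ this reads $\Delta_S\phi\geq\Lambda_S\,y\,\phi^{-3}$, whence $\phi\,(-\Delta_S\phi+\Lambda_S\phi)\leq|\Lambda_S|\sqrt\varepsilon$. We apply \eqref{Lambda} to $\eta\phi$, with $\eta$ Lipschitz and compactly supported. Using \eqref{gs} and letting $\varepsilon\to0$, we obtain
\[
  \int_SW\eta^2|\omega|\leq\int_S|\omega|\,|\nabla\eta|^2
  \leq\Big(\int_{\supp\nabla\eta}|\omega|^2\Big)^{1/2}\Big(\int_S|\nabla\eta|^4\Big)^{1/2}.
\]
Take for $\eta$ the pull-back by $\Pi$ of a function which equals $1$ on $B(o,R)$, vanishes outside $B(o,2R)$ and has gradient at most $1/R$. The last factor stays bounded as $R\to\infty$, by the growth assumption and \eqref{volume}. The preceding factor tends to zero, since $\omega\in L^2$. Hence $\omega=0$, a contradiction.
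\hfill\qed

\subsection{Condition (c)}

For $n\geq4$, hyperplanes and round cylinders have $H^1_c=0$, so they do not satisfy (c). If \eqref{binding} fails, Lemma~\ref{lem.dominate} thus gives a proper map of degree one from a repulsive manifold $M$ onto $\Sigma$. Such a map is injective on compactly supported cohomology. It is therefore enough to prove the following statement: on a repulsive manifold $M$ of dimension $3\leq m\leq6$, every product $\alpha_1\cup\dots\cup\alpha_{m-2}$ with $\alpha_1\in H^1_c(M;\Z)$ and the other factors in $H^1(M;\Z)$ vanishes.

Let $z\in H_{m-1}(M;\Z)$ be the Poincar\'e dual of $\alpha_1$. For $m=3$ we have $z=0$ by Lemma~\ref{lem.slice}. For $m\geq4$, the product is dual, up to sign, to $(\alpha_2\cup\dots\cup\alpha_{m-2})\cap z$. By Lemma~\ref{lem.slice}, $z$ is a sum of classes of closed repulsive manifolds of dimension $m-1$. The product of the $m-3$ classes $\alpha_2,\dots,\alpha_{m-2}$ vanishes on each of them by induction, and the statement follows.
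\hfill\qed

\section{Layers without Bound States}

It remains to prove Theorem~\ref{thm.sharp}. In both parts we verify the hypothesis of \eqref{converse}.

\subsection{Cylinders and cyclides}

The principal curvatures of $\Sigma_u$ are $k_i/(1+uk_i)$. So the hypersurfaces parallel to a round cylinder are round cylinders, and $V_{\Sigma_u}=0$ on them. The hypersurfaces parallel to a cyclide are cyclides. On each of these, Lemma~\ref{lem.cyclide} provides a positive solution of $L_{\Sigma_u}w=0$, so $L_{\Sigma_u}\geq0$ by \eqref{gs}.
\hfill\qed

\subsection{Inverted tubes}

Let $M$ be the boundary of the tube of a small radius $\rho$ about $P$. It is diffeomorphic to $P\times\Sph^l$, where $l:=n-j\geq3$. It has $l$ principal curvatures equal to $1/\rho$, and the others stay bounded as $\rho\to0$. Hence
\[
  V_M=\frac{l(l-2)}{4\rho^2}+O(\rho^{-1})>0
\]
for small $\rho$. If $j=0$, we replace the sphere $M$ by a nearby non-round ellipsoid, on which $V_M$ is still positive. Denote the quadratic form of $L_M$ by $L_M[\cdot]$. The Sobolev inequality gives
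\begin{equation}\label{Sobolev}
  L_M[\psi]\geq c\,\|\psi\|^2_{2n/(n-2)},\qquad c>0 .
\end{equation}

Let $A^\circ$ be the trace-free part of $A$. On any Euclidean hypersurface,
\[
  V=\frac{n-2}{4(n-1)}\,\Scal-\frac{n}{4(n-1)}\,|A^\circ|^2 ,
\]
so $L$ is the conformal Laplacian minus a multiple of $|A^\circ|^2$. Both sides of \eqref{Sobolev} are therefore invariant under M\"obius transformations, provided that $\psi$ is replaced by $e^{-(n-2)f/2}\psi$ when the metric is multiplied by $e^{2f}$.

Place the origin on $M$, and let $\Sigma$ be the image of $M\setminus\{0\}$ under the inversion $z\mapsto z/|z|^2$. Then \eqref{Sobolev} holds on $\Sigma$ for all $\psi\in C_0^\infty(\Sigma)$. The hypersurface $\Sigma$ is properly embedded and non-planar. Outside a compact set it is a graph over a hyperplane, with gradient tending to zero, so $\vol B(o,R)=O(R^n)$. Up to a common sign, its principal curvatures at the image of $z$ are $|z|^2k_i(z)-2\langle z,\nu(z)\rangle=O(|z|^2)$. They thus decay like the inverse square of the distance from the origin. Hence $\Sigma$ is asymptotically planar, thin layers about it do not overlap, and $|A|\in L^n(\Sigma)$.

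By H\"older's inequality and \eqref{Sobolev}, $\int_\Sigma|A|^2\psi^2\leq CL_\Sigma[\psi]$. Since $|V_\Sigma|\leq C|A|^2$, we also have $\int_\Sigma|\nabla\psi|^2\leq CL_\Sigma[\psi]$. For small $|u|$, the metrics $g_u$ and $g_0$ agree up to a factor $1+O(u)$, and $|V_{\Sigma_u}-V_\Sigma|\leq C|u|\,|A|^2$. Consequently,
\[
  L_{\Sigma_u}[\psi]\geq L_\Sigma[\psi]-C|u|\int_\Sigma\big(|\nabla\psi|^2+|A|^2\psi^2\big)\geq(1-C'|u|)\,L_\Sigma[\psi].
\]
This is non-negative for all $|u|<a$ if $a$ is small.
\hfill\qed

\section{Concluding Remarks}

The results above describe how binding weakens as the dimension grows. In $\R^3$ any curvature produces spectrum below $\kappa_1^2$. In $\R^4$ curvature is no longer enough, but any non-trivial topology is, except for the round cylinder. In $\R^5$ the outcome depends on the kind of topology. The dividing line is visible on the model $\Sph^l\times\R^{n-l}$, whose effective potential is proportional to $l(l-2)$ and becomes repulsive at $l=3$.

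Several questions remain open. We do not know whether the growth assumption in (b) can be dropped. The bound $n\leq6$ in (c) and in Theorem~\ref{thm.reduction} is used only for the regularity of the bubbles, and we expect that it can be removed. Our argument is by contradiction, so it gives no estimate of the binding energy or of the number of eigenvalues.

Finally, the reduction uses in an essential way that $\Sigma$ has codimension one, since the bubble has to separate two walls. It would be interesting to find its counterpart for tubes of arbitrary admissible radius about submanifolds with a curved normal bundle.

\end{document}
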